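\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}

\title{Real intersection cohomology from one idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hone attached to each real variety with a smooth real point a self-dual complex of mod two sheaves, which splits off from the pushforward along every resolution. We give a short proof of this theorem by writing down the projector. For one resolution, multiply together all the generically invertible endomorphisms of the pushforward, and take an idempotent power. The properties of the image follow from a three-line lemma, with no decomposition into indecomposables. The self-duality is obtained explicitly, as the restriction of Poincar\'e duality on the resolution.
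\end{abstract}

\maketitle

\section{Introduction}

The real points of a complete $d$-dimensional real variety $Y$ carry a mod two fundamental class, and hence a map
\[\cap[Y(\R)]:H^i(Y(\R),\F)\to H_{d-i}(Y(\R),\F).\]
Poincar\'e duality says that this map is invertible when $Y$ is smooth. For singular complex varieties, duality is restored by passing to intersection cohomology, and Goresky and MacPherson asked for a real counterpart \cite[Problem 7]{GM}. The purpose of this paper is to give a simpler proof of Hone's answer \cite[Theorems 1.1, 1.2 and 3.1]{Hone}, which we state as two theorems.

\begin{thm}[Hone]\label{Thm:groups}
Let $Y$ be a complete real variety of dimension $d$ with a smooth real point. There are $\F$-vector spaces $\E^i=\E^i(Y(\R),\F)$ such that:
\begin{itemize}
\item There are duality isomorphisms $\E^i\cong(\E^{d-i})^\vee$.
\item Each $\E^i$ is finite dimensional, and is zero unless $0\le i\le d$.
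\item There are canonical maps $\gamma_i$ making the following square commute:
\[\begin{tikzcd}[column sep=large]
H^i(Y(\R),\F)\arrow[r,"{\cap[Y(\R)]}"]\arrow[d,"\gamma_i"']&H_{d-i}(Y(\R),\F)\\
\E^i\arrow[r,"\sim"]&(\E^{d-i})^\vee\arrow[u,"\gamma_{d-i}^\vee"']
\end{tikzcd}\]
\item If $Y(\R)$ is $\F$-smooth, for instance if $Y$ is smooth, every $\gamma_i$ is invertible.
\end{itemize}
\end{thm}

The spaces $\E^i$ are the hypercohomology groups of a complex called the real geometric extension, which exists whether or not $Y$ is complete.

\begin{thm}[Hone]\label{Thm:sheaf}
Let $Y$ be a real variety of dimension $d$ with a smooth real point. There is a complex $\E=\E(Y_\R)$ of sheaves of $\F$-vector spaces on $Y(\R)$ such that:
\begin{enumerate}
\item $\E$ is a direct summand of $Rf_*\one_{X(\R)}$ for every resolution $f:X\to Y$.
\item $\mathbb{D}\E\cong\E[d]$, where $\mathbb{D}$ is Verdier duality.
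\item $\E$ is constructible. Its cohomology, its compactly supported cohomology, and the cohomology of its stalks and costalks are finite dimensional.
\item $\E$ restricts to the constant sheaf on $Y^{sm}(\R)$, and no proper direct summand of $\E$ does.
\end{enumerate}
Properties \textup{(1)} and \textup{(4)} determine $\E$ up to isomorphism.
\end{thm}

We construct $\E$ by a formula. Fix one resolution $f:X\to Y$ which is an isomorphism over $Y^{sm}$. As the coefficients are $\F$, the complex $Rf_*\one_{X(\R)}$ has only finitely many endomorphisms. Let $m_1,\dots,m_r$ be those which are invertible over some dense Zariski open subset of $Y$, listed in any order. Then
\begin{equation}\label{Eq:formula}
\E=\text{the image of }(m_1m_2\cdots m_r)^n,
\end{equation}
where $n\ge1$ is any exponent which makes this power idempotent.

\subsection{Comparison to existing proofs}

Real intersection cohomology theories of other kinds are due to van Hamel \cite{vH} and to McCrory and Parusi\'nski \cite{MP}. The complex $\E$ is instead the real analogue of the geometric extension of McNamara \cite[\S5]{McN} and of Hone and Williamson \cite{HW}. Two proofs of the existence of such extensions are known, and both begin by decomposing the pushforward along each resolution into indecomposables.

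For complex varieties, \cite{McN} and \cite{HW} compare two resolutions through the convolution isomorphism and its compatibility with restriction. They conclude using the local endomorphism ring of the unique dense summand. For real varieties, where there may be several summands of full dimension, \cite{Hone} follows a simplification of Bezrukavnikov. That proof dominates the two resolutions by a third, splits off the constant sheaf along proper birational maps of smooth varieties, and matches up the summands by the Krull--Schmidt uniqueness theorem. Uniqueness is then used again to show, nonconstructively, that a self-duality exists.

The proof below needs no Krull--Schmidt theory, no splitting theorem, no third resolution and no convolution isomorphism. One lemma gives the summand property, duality, minimality, uniqueness and the $\F$-smooth case. The argument does depend on the coefficient field being finite, which is automatic here but is not assumed in \cite{McN,HW}.

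Several ingredients are borrowed. The map in Lemma \ref{Lem:comparison} is the correspondence used in \cite{McN,HW}, written as a composite whose generic invertibility is evident, and Lemma \ref{Lem:rigid} does the job of their local ring. We identify the maps $\gamma_i$ and the cap product by uniqueness, as in \cite[Proposition 3.5]{Hone}. Idempotent powers in finite endomorphism rings are a basic tool in Karpenko's theory of upper motives \cite[\S2]{Kar}. Formula \eqref{Eq:formula} exploits the standard fact that a product of all the elements of a finite semigroup lies in its minimal ideal (see \cite{HRR}), and the resulting retract is analogous to the core of a finite graph \cite{HN}. Our contribution is to use this product as the definition of $\E$.

\subsection{Summary of proof}

Every generically invertible endomorphism occurs as a factor in \eqref{Eq:formula}, and the whole product is the identity on $\E$. This forces every generically invertible endomorphism of $\E$ to be invertible. So $\E$ is a summand of any complex $K$ which admits generically invertible maps $\E\to K\to\E$. We apply this to the pushforward along another resolution, to the dual of $\E$, and, in the $\F$-smooth case, to the constant sheaf.

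\subsection{Structure of this paper}

Section \ref{Sec:background} lists the classical results we quote and draws two consequences from them. Section \ref{Sec:construction} proves both theorems, without using any result of \cite{Hone}. Section \ref{Sec:examples} deduces the bounds on Betti numbers and evaluates the formula on some cones, and Section \ref{Sec:questions} poses a question.

\section{Sheaves on real varieties}\label{Sec:background}

A variety is an integral separated scheme of finite type over $\R$. A resolution is a proper birational morphism from a smooth variety. All varieties in this section have dimension $d$, and all functors are derived.

\subsection{Constructible complexes}

For a variety $V$, let $S_V=D^b_c(V(\R),\F)$ be the bounded derived category of semialgebraically constructible sheaves, and let $\one_V$ be the constant sheaf. A proper morphism $g:W\to V$ is proper on real points, and gives a functor $g_*:S_W\to S_V$. To absorb the shift in Verdier duality, we write
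\[K^\dagger:=(\mathbb{D}K)[-d].\]
We use three standard facts. For the first two see \cite[Chapters III and VIII]{KS} and, for the semialgebraic setting, \cite{Sch}. The third holds in any triangulated category with a bounded $t$-structure \cite{LC}.

\begin{itemize}
\item[(S1)] For $K\in S_V$, the spaces $\End(K)$, $\mathbb{H}^*(K)$, $\mathbb{H}^*_c(K)$ and the cohomology of each stalk and costalk are finite dimensional.
\item[(S2)] The contravariant functor $\dagger$ preserves $S_V$, and commutes with open restriction and proper pushforward. There are natural isomorphisms $K^{\dagger\dagger}\cong K$ and $\mathbb{H}^i(K^\dagger)\cong\mathbb{H}^{d-i}_c(K)^\vee$.
\item[(S3)] Every idempotent $e\in\End(K)$ has an image: there are $L\in S_V$ and maps $\iota:L\to K$ and $\pi:K\to L$ with $\iota\pi=e$ and $\pi\iota=\id$.
\end{itemize}

\begin{defi}
A morphism in $S_V$ is a \emph{generic isomorphism} if it is invertible over $U(\R)$ for some dense Zariski open $U\subset V$.
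\end{defi}

Composites and duals of generic isomorphisms are generic isomorphisms.

\subsection{Resolutions and fundamental classes}

From geometry we quote the existence of the two things that appear in the statements of the theorems.

\begin{itemize}
\item[(G1)] Every variety has a resolution which is an isomorphism over its smooth locus \cite{Hir}.
\item[(G2)] For every variety $V$, exactly one element $[V]$ of
\[\hom(\one_V,\one_V^\dagger)=H_d^{\mathrm{BM}}(V(\R),\F)\]
is invertible over the $d$-manifold $V^{sm}(\R)$ \cite{BH}.
\end{itemize}

This is the fundamental class, represented by the sum of the $d$-simplices in a semialgebraic triangulation (see \cite[Chapter 11]{BCR}). The map it induces on hypercohomology is the cap product with $[V(\R)]$. One calls $V(\R)$ \emph{$\F$-smooth} if $[V]$ is an isomorphism.

\begin{lem}\label{Lem:unique}
If $V$ is smooth, the only generic isomorphism $\one_V\to\one_V$ is the identity. For any $V$, the only generic isomorphism $\one_V\to\one_V^\dagger$ is $[V]$.
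\end{lem}

\begin{proof}
A generic isomorphism $\one_V\to\one_V$ is a locally constant function $V(\R)\to\F$ which equals $1$ outside a semialgebraic set of dimension less than $d$. On a $d$-manifold it must equal $1$ everywhere. Now let $c:\one_V\to\one_V^\dagger$ be a generic isomorphism. Over $V^{sm}$ the first claim gives $[V]^{-1}c=\id$, so $c=[V]$ by (G2).
\end{proof}

For a proper birational morphism $g:W\to Y$, put $P_W:=g_*\one_W$ and
\[\theta_W:P_W\xrightarrow{\,g_*[W]\,}g_*(\one_W^\dagger)\cong P_W^\dagger.\]
This is a generic isomorphism in $S_Y$, and it is invertible if $W$ is smooth.

\begin{lem}\label{Lem:comparison}
For any two resolutions $X\to Y$ and $X'\to Y$, there is a generic isomorphism $P_X\to P_{X'}$.
\end{lem}

\begin{proof}
Choose a dense open $U\subset Y$ over which both resolutions are isomorphisms, and let $Z$ be the reduced closure of $U$ in $X\times_YX'$. It is proper and birational over $Y$, and may be singular. The units of adjunction for its two projections give maps $p:P_X\to P_Z$ and $q:P_{X'}\to P_Z$, both invertible over $U(\R)$. Thus each arrow in
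\[P_X\xrightarrow{\;p\;}P_Z\xrightarrow{\;\theta_Z\;}P_Z^\dagger\xrightarrow{\;q^\dagger\;}P_{X'}^\dagger\xrightarrow{\;\theta_{X'}^{-1}\;}P_{X'}\]
is a generic isomorphism.
\end{proof}

\section{Construction of the idempotent}\label{Sec:construction}

Let $Y$ be as in Theorem \ref{Thm:sheaf}. Fix a resolution $f:X\to Y$ as in (G1), and write $P=P_X$. By (S1) the ring $\End(P)$ is finite. Let $z$ be the product, in any order, of all the generic isomorphisms $P\to P$. Finiteness gives $z^s=z^{s+t}$ for some $s,t\ge1$, and then $e:=z^{st}$ is idempotent.

\begin{defi}
Let $\E$ be the image of $e$, with maps $\iota:\E\to P$ and $\pi:P\to\E$ as in (S3).
\end{defi}

Over $Y^{sm}(\R)$ the complex $P$ is the constant sheaf, so $e$ is the identity there by Lemma \ref{Lem:unique}. Hence $\iota$ and $\pi$ are generic isomorphisms, and $\E$ restricts to the constant sheaf on $Y^{sm}(\R)$.

\begin{lem}\label{Lem:rigid}
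Every generic isomorphism $u:\E\to\E$ is invertible.
\end{lem}

\begin{proof}
The map $\iota u\pi$ is one of the factors of $z$, so $e=x(\iota u\pi)y$ for some $x,y\in\End(P)$. Therefore
\[\id_\E=\pi e\iota=(\pi x\iota)\,u\,(\pi y\iota).\]
In the finite dimensional algebra $\End(\E)$, every factor of the identity is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sheaf}]
(1) Let $X'\to Y$ be any resolution. Lemma \ref{Lem:comparison} gives generic isomorphisms $a:P\to P_{X'}$ and $b:P_{X'}\to P$. The composite
\[\E\xrightarrow{\;a\iota\;}P_{X'}\xrightarrow{\;\pi b\;}\E\]
is invertible by Lemma \ref{Lem:rigid}, so $\E$ is a direct summand of $P_{X'}$.

(2) Restrict the Poincar\'e duality map $\theta_X$ and its inverse to $\E$:
\[\delta:=\iota^\dagger\theta_X\iota:\E\to\E^\dagger,\qquad \delta':=\pi\theta_X^{-1}\pi^\dagger:\E^\dagger\to\E.\]
Both are generic isomorphisms. Lemma \ref{Lem:rigid} applies to $\delta'\delta$, and also to $(\delta\delta')^\dagger$ since $\E^{\dagger\dagger}\cong\E$. So $\delta'\delta$ and $\delta\delta'$ are invertible, and $\delta$ is an isomorphism.

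(3) This holds for every object of $S_Y$, by (S1).

(4) Suppose that a summand of $\E$ restricts to the constant sheaf on $Y^{sm}(\R)$. Its complement has zero stalks there, so the projector onto the summand is a generic isomorphism. By Lemma \ref{Lem:rigid} this projector is invertible, and hence is the identity.

Finally, let $\E'$ also satisfy (1) and (4). It is a summand of $P$ whose complement vanishes on $Y^{sm}(\R)$, so each map in $\E\to P\to\E'\to P\to\E$ is a generic isomorphism. By Lemma \ref{Lem:rigid}, $\E$ is a summand of $\E'$, and property (4) of $\E'$ gives $\E\cong\E'$.
\end{proof}

In particular, the isomorphism class of $\E$ does not depend on the resolution, the order of the factors or the exponent.

\begin{proof}[Proof of Theorem \ref{Thm:groups}]
Put $\E^i:=\mathbb{H}^i(\E)$. As $Y(\R)$ is compact, $\delta$ and (S2) give $\E^i\cong(\E^{d-i})^\vee$. The space $\E^i$ is a summand of $\mathbb{H}^i(P)=H^i(X(\R),\F)$, and $X(\R)$ is a compact $d$-manifold. This proves the first two claims.

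Let $\eta:\one_Y\to P$ be the unit of adjunction, and put $\gamma:=\pi\eta$ and $\gamma_i:=\mathbb{H}^i(\gamma)$. The map $\gamma$ is canonical, because it is the only generic isomorphism $\one_Y\to\E$. Indeed, if $\gamma'$ is one, then $\iota\gamma'$ is adjoint to a generic isomorphism $\one_X\to\one_X$, which is the identity by Lemma \ref{Lem:unique}. So $\iota\gamma'=\eta$, and $\gamma'=\pi\eta$.

The composite $\gamma^\dagger\delta\gamma:\one_Y\to\one_Y^\dagger$ is a generic isomorphism, so Lemma \ref{Lem:unique} gives
\[\gamma^\dagger\delta\gamma=[Y].\]
The same holds with any other isomorphism $\E\to\E^\dagger$ in place of $\delta$. Under (S2) the map $\mathbb{H}^i(\gamma^\dagger)$ is $\gamma_{d-i}^\vee$, so applying $\mathbb{H}^i$ yields the commutative square.

If $Y(\R)$ is $\F$-smooth, the same equation says that the generic isomorphism $\rho:=[Y]^{-1}\gamma^\dagger\delta$ satisfies $\rho\gamma=\id$. Since $\gamma\rho$ is invertible by Lemma \ref{Lem:rigid}, $\gamma$ is an isomorphism, and so is every $\gamma_i$.
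\end{proof}

\section{An application and an example}\label{Sec:examples}

The lower bounds of \cite[Corollary 1.3]{Hone} follow as they do there.

\begin{cor}
For every resolution $f:X\to Y$ and every $y\in Y(\R)$, there are injections
\[\mathbb{H}^i(\E)\hookrightarrow H^i(X(\R),\F),\qquad H^i(\E_y)\hookrightarrow H^i(f^{-1}(y)(\R),\F).\]
\end{cor}

\begin{proof}
Take hypercohomology and stalks in Theorem \ref{Thm:sheaf}(1), and use proper base change for the stalks.
\end{proof}

The following family shows what the formula does, and why a power is needed.

\begin{ex}
Let $Y$ be the affine cone over the rational normal curve of degree $k\ge2$, and let $i$ be the inclusion of the vertex. Let $X$ be the blowup of the vertex. Its real exceptional fibre is a circle $C$, with self-intersection $k$ modulo two.

The endomorphisms of $P$ which vanish away from the vertex form the space $\hom(i^*P,i^!P)$. The stalk $i^*P=H^*(C,\F)$ lies in degrees $0$ and $1$, and the costalk $i^!P=H^{*-1}(C,\F)$ in degrees $1$ and $2$. So this space has one nonzero element,
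\[\tau:P\to i_*\F[-1]\to P.\]
Composing these two arrows in the other order gives the self-intersection of $C$, so $\tau^2=k\tau$. The generic isomorphisms $P\to P$ are $1$ and $1+\tau$, and we find
\[z=1+\tau,\qquad e=z^2=1+k\tau.\]
For even $k$ this gives $\E=P$; the case $k=2$ is \cite[Example 4.1]{Hone}. For odd $k$ the idempotent removes the skyscraper $i_*\F[-1]$ and leaves $\E\cong\one_Y$, as it must, since $Y(\R)$ is then homeomorphic to a plane.
\end{ex}

\section{A further question}\label{Sec:questions}

The deepest result used above is Hironaka's theorem, which supplies the one complex $P$ from which the construction starts. An intrinsic description of $\E$, as sought in \cite[Question 5.1]{Hone}, might remove it.

\begin{question}
Can $\E$ be constructed without knowing that $Y$ has a resolution?
\end{question}

\end{document}
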